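\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pE}{\widetilde{\mathbf{E}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\vbls}{vbls}
\DeclareMathOperator{\cons}{cons}
\DeclareMathOperator{\cred}{cr}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bin}{Bin}

\title{Sharper sum of squares lower bounds for refuting any CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a predicate at distance $\delta$ from supporting a $t$-wise uniform distribution. Take a random instance of $\mathrm{CSP}(P)$ with $n$ variables and $\Delta n$ constraints, and put $D^*=n/\Delta^{2/(t-1)}$. Kothari, Mori, O'Donnell and Witmer proved that sum of squares (SOS) needs degree $\Omega(D^*/\log\Delta)$ to certify that more than a $\delta+o(1)$ fraction of the constraints must fail. The logarithm was recently removed for $k$-XOR.

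We improve the bound for every predicate. First, at every polynomial density, $(\delta+\eps)$-refutation needs degree $\Omega(\eps D^*/\log\log n)$. Second, when $D^*=O(\log n/\log\log n)$ we obtain the optimal bound $\Omega(D^*)$, and for $\delta=0$ it applies even to weak refutation. In particular, constant-degree SOS needs $\Omega(n^{(t+1)/2})$ constraints, with no polylogarithmic loss. This matches known algorithms up to a constant factor.
\end{abstract}

\section{Introduction}

How much degree does it take, exactly, to refute a random CSP?

For the sum of squares (SOS) algorithm, the answer has been known since 2017 up to logarithmic factors. These factors sit in the exponent of the running time, and they obscure the threshold for polynomial time. Recent work has removed them from the algorithms and, for parity constraints, from the lower bound. This paper concerns the lower bound for arbitrary constraints.

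\subsection{Random CSPs}

Fix $P:\{0,1\}^k\to\{0,1\}$. A random instance of $\mathrm{CSP}(P^\pm)$ has $n$ variables and $m=\Delta n$ independent constraints. Each one applies $P$ to $k$ uniformly random literals on distinct variables. An algorithm \emph{$\delta$-refutes} the instance if it certifies that no assignment satisfies more than a $1-\delta$ fraction of the constraints. It \emph{weakly refutes} the instance if it certifies unsatisfiability.

Let $\delta_P(t)$ be the least mass that a $t$-wise uniform distribution can put on $P^{-1}(0)$. Throughout, $2\le t<k$ and
\[
D^*=n/\Delta^{2/(t-1)}.
\]

\subsection{Prior results}

Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08} proved SOS lower bounds for parity constraints by studying derivations of bounded width. For general predicates, Kothari, Mori, O'Donnell and Witmer~\cite{KMOW17}, building on~\cite{BGMT12,BCK15}, showed that $(\delta_P(t)+o(1))$-refutation needs degree $\Omega(D^*/\log\Delta)$. When $\delta_P(t)=0$, their bound also covers weak refutation. Chan, d'Orsi and Xu~\cite{CdX26} extended it, with the same degree, to CSPs without literals.

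On the algorithmic side, Allen, O'Donnell and Witmer~\cite{AOW15} reduced $(\delta_P(t+1)-\eps)$-refutation to strong refutation of XOR instances of arity at most $t+1$. Raghavendra, Rao and Schramm~\cite{RRS17} solved that problem in degree $\widetilde O(D^*)$. Schmidhuber and Hastings~\cite{SH26} improved this to $O(\max\{1,D^*\})$, for fixed $\eps$ and polynomial densities.

The closest work to ours is by Zhu, Ren and Liu~\cite{ZRL26}. They show that the SOS degree of random $k$-XOR is $\Theta(\max\{1,D^*\})$, where $t=k-1$. Their positivity argument is Schoenebeck's, which uses the fact that a product of parities is a parity. For general predicates, the best bound we know of is still that of~\cite{KMOW17}.

\subsection{Our results}

In the next two theorems, $c,C>0$ depend only on $k$. A degree bound smaller than $k$ is regarded as vacuous.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ satisfy $\eps\log\Delta\ge C(\log\log n)^2$. With high probability, SOS of degree
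\[
c\,\eps\cdot\frac{n}{\Delta^{2/(t-1)}\log\log n}
\]
fails to $(\delta_P(t)+\eps)$-refute a random instance of $\mathrm{CSP}(P^\pm)$ with $\Delta n$ constraints.
\end{theorem}

At polynomial densities, this shrinks the gap to the upper bound from $\log n$ to $\log\log n$. At low degree we close the gap.

\begin{theorem}\label{thm:low}
Let $k\le d\le c\log n/\log\log n$ and $m\le c\,n^{(t+1)/2}/d^{(t-1)/2}$. Except with probability $O(m/n^{(t+1)/2})+o(1)$, SOS of degree $2d$ fails to $(\delta_P(t)+2n^{-1/4})$-refute a random instance of $\mathrm{CSP}(P^\pm)$ with $m$ constraints. If $\delta_P(t)=0$, it also fails to weakly refute the instance.
\end{theorem}

The condition on $m$ says that $d$ is at most a small constant times $D^*$.

\begin{remark}
\begin{itemize}
\item For fixed $\eps$, Theorem~\ref{thm:main} omits only densities with $\log\Delta=O((\log\log n)^2)$. Together with~\cite{KMOW17}, it gives a loss of $O((\log\log n)^2)$ at every density.
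\item The proofs need only that each constraint carries a $t$-wise independent distribution, with a common one-variable marginal. So they apply to every fixed alphabet and to the literal-free setting of~\cite{CdX26}.
\item For Sherali--Adams, Theorem~\ref{thm:graph} and Lemma~\ref{lem:local} give the bound $\Omega(D^*)$ at every density.
\item One would like the SOS bound $\Omega(D^*)$ at every density, including for weak refutation. We do not prove this. Theorem~\ref{thm:main} falls short by a factor $\log\log n$ and needs $\eps>0$. For weak refutation at polynomial degree we do not improve on~\cite{KMOW17}.
\end{itemize}
\end{remark}

\paragraph{An example.} In $\pm1$ notation, let $P$ be the constraint $x_1x_2\,\mathrm{Maj}(x_3,x_4,x_5)=1$. No parity constraint implies $P$. The uniform distribution on its solutions is pairwise uniform, so $\delta_P(2)=0$. The cubic $x_1x_2(x_3+x_4+x_5)$ is at least $1$ on solutions and at least $-3$ elsewhere, so $\delta_P(3)\ge1/4$.

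With $n^{1.1}$ constraints, the degree needed for $0.1$-refutation was known to lie between $\Omega(n^{0.8}/\log n)$ and $O(n^{0.8})$. We raise the lower bound to $\Omega(n^{0.8}/\log\log n)$. At a large constant degree, the number of constraints needed was known to lie between $\Omega(n^{3/2}/\sqrt{\log n})$ and $O(n^{3/2})$. We show that it is $\Theta(n^{3/2})$.

\section{Technical framework}

\subsection{Instances and pseudoexpectations}

Fix a finite alphabet $\Omega$ with $|\Omega|\ge 2$, a distribution $\pi$ of full support on it, and $\tau=t+1$. Thus $3\le\tau\le k$. Implicit constants depend only on $k$ and $\pi$, and logarithms are natural. Assignments $x$ are drawn from $\pi^n$.

The \emph{factor graph} $G$ joins each constraint $f$ to its $k$ variables $N(f)$. Each $f$ carries an \emph{admissible density} $\mu_f$. This is a probability density with respect to $\pi^{N(f)}$ whose marginal on any $\tau-1$ variables is the constant $1$. Its Efron--Stein expansion is
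\[
\mu_f=1+\sum_{A\subseteq N(f),\ |A|\ge\tau}\phi_{f,A},
\]
where $\phi_{f,A}$ depends only on $x_A$ and has mean zero in each of these variables. Note that $\mu_f\le s_0:=\lceil(\min\pi)^{-k}\rceil$. For $\mathrm{CSP}(P^\pm)$, we take $\pi$ uniform and choose $\mu_f$ to satisfy $f$ with probability $1-\delta_P(t)$.

Let $\calP_d$ be the span of the functions of at most $d$ variables; its members have \emph{degree} at most $d$. A \emph{degree-$2d$ pseudoexpectation} is a linear map $\pE:\calP_{2d}\to\mathbb R$ with $\pE[1]=1$ and $\pE[p^2]\ge0$ for all $p\in\calP_d$. Its \emph{value} is $\pE$ of the fraction of satisfied constraints.

Degree-$2d$ SOS fails to $\delta$-refute if some such $\pE$ has value above $1-\delta$. It fails to weakly refute if some such $\pE$ vanishes on all multiples of the indicators ``$f$ is violated'', within the degree bound.

\subsection{Accounting}

We use the accounting of~\cite{KMOW17}, applied to all subgraphs $H\subseteq G$, with isolated vertices allowed. Write $\vbls(H)$ and $\cons(H)$ for the two vertex classes, and $|H|=|\cons(H)|$.

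Give each variable a quota of $2$ and each constraint a quota of $\tau$. The \emph{credit} $\cred(H)$ is the total amount by which degrees in $H$ fall short of their quotas. The \emph{debit} $\db(H)$ is the total amount by which they exceed them. The \emph{revenue} and the \emph{deficit} are
\[
R(H)=\cred(H)-\db(H)=2|\vbls(H)|+\tau|H|-2|\mathrm{edges}(H)|,\qquad
\dfc(H)=\max_{I\subseteq H}\bigl(-R(I)\bigr).
\]
Credit is subadditive under unions, and debit is monotone. Revenue is \emph{modular}: $R(H\cup H')+R(H\cap H')=R(H)+R(H')$.

A \emph{$\tau$-subgraph} has no isolated variable, and all its constraints have degree at least $\tau$. Its credit is its number of \emph{leaves}, meaning variables of degree $1$. A subgraph is \emph{full} if it contains all $k$ edges at each of its constraints. Let $\ol H$ be the smallest full subgraph containing $H$. Adding an edge at an existing constraint never raises the revenue, so $R(\ol H)\le R(H)$.

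\section{Sketch of our techniques}

This section is informal, and the proofs do not depend on it.

\subsection{Constructing the pseudoexpectation}

The functional of~\cite{KMOW17} expands $\prod_f\mu_f$ as a sum over subgraphs and keeps the \emph{small} ones. A subgraph with $d$ leaves can have about $d\log\Delta$ constraints, while leafless subgraphs appear at size about $D^*$. This is the source of the logarithm.

We instead keep the \emph{narrow} subgraphs, which can be assembled while the credit stays below a bound $W=\Theta(D^*)$. They are the analogue of the narrow parity derivations of~\cite{Sch08,ZRL26}.

\subsection{Proving positivity}

The Gram--Schmidt argument of~\cite{KMOW17} places each orthogonalized monomial inside a small closed subgraph. We have no such subgraph at the larger degree. We proceed in three steps.

First, we prove positivity when deficits are small. We show that the moment matrix stays nonsingular as the constraints are turned on continuously. This is a classical route to positivity; see, e.g.,~\cite{Zag92}. The closures used here are self-sufficient sets in the sense of~\cite{Hru93}. This step already gives Theorem~\ref{thm:low}.

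Second, we view the instance as a random part of a larger one, selected by mean-zero variables $y_f$. We prove positivity against test polynomials of low degree in both $x$ and $y$. A monomial in $y$ names only $W\,\mathrm{polylog}(n)$ constraints. Randomly ignoring an $\eps$ fraction of all constraints destroys almost all the deficit near them, so the first step applies there.

Third, we pass from these tests to arbitrary ones. We repeatedly split off a square and leave a smaller positive semidefinite remainder. This adapts a decomposition of Kothari and Lin~\cite{KL26}; see also~\cite{BI26}. It costs a polylogarithmic factor in the $y$-degree. The second step pays only the logarithm of that factor.

\section{Narrow subgraphs of the factor graph}

Fix an integer $W\ge k$.

\begin{definition}
The \emph{narrow} subgraphs of $G$ form the smallest family with the following property. A subgraph $H$ with $\cred(H)\le W$ is narrow if $|H|\le1$, or if $H\subseteq H_1\cup H_2$ for some narrow $H_1,H_2$.
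\end{definition}

By induction on $|H|$, every subgraph with at most $W/\tau$ vertices is narrow. Put
\[
L=\log^5n,\qquad h=\frac{\log(n/W)}{6\tau\log L}.
\]
The next theorem contains all that we need about random graphs. It is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:graph}
There is a constant $\gamma>0$ such that the following holds. Let $k\le W\le\gamma n$, and let $G$ be random with $m\le\gamma W(n/W)^{\tau/2}$ constraints. Except with probability $O(m/n^{\tau/2})+o(1)$:
\begin{enumerate}
\item[(a)] Every nonempty narrow $\tau$-subgraph has a leaf.
\item[(b)] At most $m/n^{1/4}$ constraints lie in a narrow $\tau$-subgraph of revenue less than $\tau$. We call the other constraints \emph{clean}.
\item[(c)] If $n/W\ge L^2$, every subgraph $H$ with $|H|\le LW$ has $R(H)\ge-|H|/(3h)$.
\item[(d)] If $W=40\tau d$ with $k\le d\le\gamma\log n/\log\log n$, then $\dfc(\ol H)\le d$ whenever $H$ is a union of at most $6d$ narrow $\tau$-subgraphs.
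\end{enumerate}
\end{theorem}

From now on $G$ has these properties. Narrowness always refers to the whole of $G$.

\section{Defining the pseudoexpectation}

For a $\tau$-subgraph $H$, let $\phi_H=\prod_{f\in\cons(H)}\phi_{f,N_H(f)}$, with $\phi_\emptyset=1$. Define
\[
\pE[q]=\sum_{H\text{ a narrow $\tau$-subgraph}}\E[q\,\phi_H].
\]
For a set $F$ of constraints, $\pE_F$ is the same sum restricted to $\cons(H)\subseteq F$. We often use the \emph{leaf rule}: if $q$ depends only on $x_S$ and $\E[q\phi_H]\ne0$, then all leaves of $H$ lie in $S$. To see it, average first over a leaf outside $S$.

\begin{lemma}\label{lem:local}
For every choice of admissible densities:
\begin{enumerate}
\item[(i)] If $f\in F$ and $q\in\calP_{W-k}$, then $\pE_F[q]=\pE_{F\setminus\{f\}}[\mu_fq]$.
\item[(ii)] If $|S|\le W$, then on functions of $x_S$ the map $\pE$ is the expectation under a probability distribution.
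\item[(iii)] If $f$ is clean, this distribution on $N(f)$ has density $\mu_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H$ contain $f$, and let $H'$ be the $\tau$-subgraph left after removing $f$. If $\E[q\phi_H]\neq0$, both have credit at most $W$. The star of $f$ is narrow, so $H$ is narrow exactly when $H'$ is. The two sides therefore have the same nonzero terms.

(ii) Let $\cl(S)$ be the union of all narrow $\tau$-subgraphs whose leaves lie in $S$. Each partial union has its leaves in $S$, so $\cl(S)$ is narrow. Hence so is each $\tau$-subgraph of $\cl(S)$ with leaves in $S$. For $q$ depending only on $x_S$, the leaf rule gives
\[
\pE[q]=\sum_{H\subseteq\cl(S)}\E[q\phi_H]=\E\Bigl[q\prod_{f\in\cons(\cl(S))}\mu_f'\Bigr],
\]
where $\mu'_f\ge0$ is the marginal of $\mu_f$ on the neighbors of $f$ in $\cl(S)$. Property (a) gives $\pE[1]=1$.

(iii) It suffices to show that $H=\cl(N(f))$ is the star of $f$. If not, the graph $H'$ from (i) is nonempty and narrow, and has its leaves in $N(f)$. By (a), it meets $N(f)$ in $a\ge1$ variables. Then $R(H)=\tau+R(H')-2a\le\tau-a$, so $f$ is not clean.
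\end{proof}

\section{The proof of positive semidefiniteness}

\subsection{Folding onto a full subgraph}

Let $K$ be full, with $X=\vbls(K)$ and $F=\cons(K)$. Every $\tau$-subgraph splits uniquely into $\tau$-subgraphs $I\cup O$, where $I\subseteq K$ and $O$ has no constraint in $F$. For such an $O$ and a function $g$ of $x_S$, put
\[
g_O=\E[g\,\phi_O\mid x_X].
\]
This depends only on the variables in $\partial=X\cap(S\cup\vbls(O))$. It vanishes unless all leaves of $O$ lie in $S\cup X$.

\begin{lemma}\label{lem:fold}
\begin{enumerate}
\item[(i)] If all leaves of $O$ lie in $S\cup X$, then
\[
|\vbls(O)\cap X|\le|\vbls(O)\cap(S\setminus X)|+R(K)-R(K\cup O).
\]
\item[(ii)] If $q$ is a function of $x_X$, and $\deg q$, $|S|$ and $|\partial|$ are at most $W/2$, then
\[
\sum_{I\subseteq K:\ I\cup O\text{ narrow}}\E[q\,g\,\phi_{I\cup O}]=1[O\text{ is narrow}]\cdot\pE_F[q\,g_O].
\]
\end{enumerate}
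\end{lemma}

\begin{proof}
(i) Call the two cardinalities $a$ and $b$. Then $R(K\cup O)-R(K)=R(O)-2a\le(a+b)-2a$.

(ii) We may assume that $q$ depends only on $x_T$, with $|T|\le W/2$. We have $\E[qg\phi_{I\cup O}]=\E[qg_O\phi_I]$. If this is nonzero, the leaves of $I\cup O$, $I$ and $O$ lie in $S\cup T$, $T\cup\partial$ and $S\cup\partial$ respectively. All three graphs then have credit at most $W$. So $I\cup O$ is narrow exactly when both $I$ and $O$ are.
\end{proof}

\subsection{Positivity when deficits are small}

\begin{proposition}\label{prop:deficit}
Let $d\ge k$ and $W\ge40\tau d$, and let $F_0$ be a set of constraints. Suppose that $\dfc(\ol H)\le d$ whenever $H$ is a union of at most $6d$ narrow $\tau$-subgraphs with constraints in $F_0$. Then $\pE_{F_0}[p^2]\ge0$ for all $p\in\calP_d$. If all densities are strictly positive, the inequality is strict for $p\ne0$.
\end{proposition}

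\begin{proof}
It suffices to prove that the form $(p,q)\mapsto\pE_{F_0}[pq]$ on $\calP_d$ is nondegenerate for all strictly positive admissible densities. Indeed, consider the densities $1+\lambda(\mu_f-1)$ for $0\le\lambda\le1$. The form is positive definite at $\lambda=0$, and no eigenvalue can reach zero while the densities are positive.

So let the densities be positive, and let $p\in\calP_d$ satisfy $\pE_{F_0}[pq]=0$ for all $q\in\calP_d$. We must show that $p=0$. All subgraphs in this proof have their constraints in $F_0$. Fix a set $T$ of at most $d+k\le2d$ variables.

\emph{Step 1: closing $T$.} Let $K_0$ consist of the isolated variables $T$. Suppose some narrow $\tau$-subgraph $H_i$ with at most $3d$ leaves has $R(K_i\cup H_i)<R(K_i)$. Then put $K_{i+1}=\ol{K_i\cup H_i}$, and repeat. We have $R(K_i)\le4d-i$, and $\dfc(K_i)\le d$ for $i\le6d$. So the process stops within $5d$ steps, at a full graph $K$ with $\dfc(K)\le d$. Let $X$ and $F$ be its variables and constraints.

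\emph{Step 2: every $I\subseteq K$ with $\cred(I)\le2d$ is narrow.} Put $I_i=I\cap K_i$. Then $\db(I_i)\le\db(I)\le3d$. By modularity,
\[
R(I_i)=R(I)+R(K_i)-R(I\cup K_i)\le2d+4d+d.
\]
Hence $\cred(I_i)\le10d$. The graph $I_0$ is narrow. Suppose that $I_i$ is narrow, so that $I_i\cup H_i$ is narrow too.

The graph $I_{i+1}\cup H_i$ has credit at most $13d$, and hence debit at most $14d$. Each edge of $I_{i+1}$ outside $I_i\cup H_i$ lies at a constraint of $H_i$, where it adds one to this debit. Also $I_{i+1}$ has at most $5d$ isolated vertices. So $I_{i+1}$ is covered by $I_i\cup H_i$ and a graph with at most $33d\le W/\tau$ vertices. Thus $I_{i+1}$ is narrow, which completes the induction.

By the leaf rule, it follows that
\begin{equation}\label{eq:true}
\pE_F[q]=\E\Bigl[q\prod_{f\in F}\mu_f\Bigr]\qquad\text{for all }q\in\calP_{2d}.
\end{equation}

\emph{Step 3: folding $p$.} Write $p$ as a sum of functions $g$, each depending on a set $S$ of at most $d$ variables. Let $q\in\calP_{2d}$ be a function of $x_X$. A narrow graph $I\cup O$ that contributes to $\pE_{F_0}[qg]$ has at most $3d$ leaves. Since the process stopped, $R(K\cup O)\ge R(K)$. Lemma~\ref{lem:fold}(i) then gives $|\partial|\le|S|\le d$.

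Let $p^*$ be the sum of $g_O$ over all summands $g$ and all narrow $O$ with no constraint in $F$ and with $|\partial|\le d$. Then $p^*\in\calP_d$ is a function of $x_X$. By Lemma~\ref{lem:fold}(ii),
\[
\pE_{F_0}[qp]=\pE_F[qp^*].
\]
For $q=p^*$ the left side is zero, so $p^*=0$ by~\eqref{eq:true}. Therefore $\pE_{F_0}[qp]=0$ for every function $q$ of $x_T$.

\emph{Step 4: removing constraints.} Since $T$ was arbitrary, $\pE_{F_0}[pq]=0$ for all $q\in\calP_{d+k}$. For $f\in F_0$ and $q\in\calP_d$, Lemma~\ref{lem:local}(i) now gives
\[
\pE_{F_0\setminus\{f\}}[pq]=\pE_{F_0}[p\cdot q/\mu_f]=0.
\]
The hypothesis passes to $F_0\setminus\{f\}$, so we may repeat the argument until no constraint is left. Then $\E[p^2]=0$.
\end{proof}

\subsection{Tests that depend on the instance}

For the rest of this section, let $w=\lfloor W/(360\tau)\rfloor$ and $B=\lfloor LW/(9\tau h)\rfloor$. Assume that $n$ is large and that
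\begin{equation}\label{eq:standing}
w\ge k,\qquad n/W\ge L^2,\qquad 0<\eps\le 1,\qquad \eps h\ge20\log\log n.
\end{equation}
Since $h\le\log n$, we have $B=\Omega(W\log^4n)$. We also have $eLW/w\le e^{\eps h/2}\le2^h$.

Give the constraints independent labels $\xi_f$, uniform in $[0,1]$. For $s\ge s_0$, call $f$ \emph{present at time $s$} if $\xi_f\le1/s$. Put
\[
y_f(s)=s\cdot1[\xi_f\le1/s]-1,\qquad y^J(s)=\prod_{f\in J}y_f(s).
\]
Each $y_f(s)$ has mean $0$ and variance $s-1$. Independently, let $U$ contain each constraint with probability $1-e^{-\eps}$.

Let $\pE^{s,U}$ be our functional for the following densities: the constant $1$ if $f\in U$, and
\[
1+\frac{y_f(s)}{s-1}\,(\mu_f-1)\qquad\text{if }f\notin U.
\]
The latter equals $\mu_f$ if $f$ is present, and $(s-\mu_f)/(s-1)\ge0$ otherwise. So all these densities are admissible.

For each set $J^+$ of at most $B$ constraints, fix a subgraph $K^+$ as follows. It minimizes $R(K)+2|K|/(3h)$ over all $K\supseteq\ol{J^+}$ with $|K|\le LW$. We may take it to be full, and it does not depend on $U$. By (c) and $R(\ol{J^+})\le\tau B$, we have $|K^+|/(3h)\le(\tau+1)B$. Hence $|K^+|\le4\tau hB$.

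\begin{definition}
A set $J^+$ is \emph{$U$-good} if $|J^+|\le B$ and $\dfc(K^+-U)\le w$.

Let $\alpha$ and $J$ be disjoint sets of constraints. Link two members of $J$ if they share a variable that occurs in no member of $\alpha$. Let $\varphi_\alpha(J)$ be $1/h$ times the total size of the linked components of size at least $h$. The pair $(\alpha,J)$ is \emph{$U$-good} if $\alpha\cup J$ is $U$-good and $\varphi_\alpha(J)\le w$.
\end{definition}

\begin{lemma}\label{lem:good}
Fix $J^+$ with $|J^+|\le B$. Put each of its members in $J$ independently with probability $\theta\le2^{-k-3}$, and let $\alpha=J^+\setminus J$. Then $(\alpha,J)$ is $U$-good except with probability $2e^{-\eps hw/2}$.
\end{lemma}

\begin{proof}
Generate $U$ by deleting each constraint at rate $1$ for time $\eps$. Let $D$ be the current deficit of what remains of $K^+$; initially $D\le LW$. By modularity, the subgraphs of revenue $-D$ are closed under intersection. By (c), the smallest one has at least $hD$ constraints. Deleting any of these lowers $D$ by at least one, and no deletion raises $D$. Since $D\bigl(\binom Dw-\binom{D-1}w\bigr)=w\binom Dw$, the quantity $\E\binom Dw$ decays at exponential rate at least $hw$. So at time $\eps$,
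\[
\Pr[D\ge w]\le(eLW/w)^we^{-\eps hw}\le e^{-\eps hw/2}.
\]

Next, suppose the large components of $J$ have total size $j>hw$. Choose a root in each. There are at most $j/h$ roots, so the number of possible root sets is at most $(eB/w)^{j/h}\le2^j$. Explore from the roots, recording for each variable met whether it occurs in $\alpha$. If it does not, then all members of $J^+$ containing it belong to the component. So at most $kj$ bits determine the union of the components. All $j$ of its members must lie in $J$. Hence
\[
\Pr[\varphi_\alpha(J)>w]\le\sum_{j>hw}(2^{k+1}\theta)^j\le e^{-hw}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tests}
Fix $U$ and $\alpha$. Let $y=y(s_0)$, conditioned on all of $\alpha$ being present. Let $p(y,x)=\sum_Jy^Jp_J(x)$, where the sum is over $U$-good pairs $(\alpha,J)$ and each $p_J$ lies in $\calP_w$. Then $\E_y\,\pE^{s_0,U}[p^2]\ge0$.
\end{proposition}

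\begin{proof}
Let $V$ be the span of the functions $y^Jg(x)$ such that
\begin{itemize}
\item $J\cap\alpha=\emptyset$, and $J\cup\alpha$ is contained in some $U$-good set;
\item $\deg g+\varphi_\alpha(J)\le2w$.
\end{itemize}
We show that $\langle p,q\rangle=\E_y\pE^{s_0,U}[pq]$ is positive semidefinite on $V$. Replace each $\mu_f$ by $1+\lambda(\mu_f-1)$. As before, it suffices to prove nondegeneracy for $0\le\lambda<1$, when all the densities in use are positive.

Let $0\ne p=\sum_Jy^Jp_J\in V$. Choose $J_0$ of largest size with $p_{J_0}\ne0$. Let $T$ be the support of a nonzero Efron--Stein component of $p_{J_0}$, so that $|T|\le2w$. Choose a $U$-good set $J^+\supseteq J_0\cup\alpha$.

\emph{Step 1: a closed graph of small deficit.} Let $K$ be a full minimizer of $R(K)+|K|/h$ over all $K\supseteq K^+\cup T$ with $|K|\le LW$. Let $X$ and $F$ be its variables and constraints. The minimality of $K$ and of $K^+$ gives
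\[
-\tfrac{2}{3h}(|K|-|K^+|)\le R(K)-R(K^+)\le2|T|-\tfrac1h(|K|-|K^+|).
\]
So $|K|-|K^+|\le6h|T|\le 12hw$. In particular $|K|+B\le9\tau hB\le LW$. The minimality of $K$ therefore gives
\begin{equation}\label{eq:closed}
R(K)-R(K\cup O)\le|O|/h\qquad\text{whenever }|O|\le B.
\end{equation}
For $I\subseteq K-U$, modularity and the minimality of $K^+$ give
\[
R(I)=R(I\cap K^+)+R(I\cup K^+)-R(K^+)\ge-w-\tfrac2{3h}\cdot12hw=-9w.
\]
Apply Proposition~\ref{prop:deficit} with $d=9w$ and $F_0=F\setminus U$. It shows that $\pE^{s_0,U}_F$ is positive definite on $\calP_{2w}$, for every $y$.

\emph{Step 2: folding stays in $V$.} Write $p$ as a sum of terms $y^Jg$, where $g$ depends on a set $S$ with $|S|+\varphi_\alpha(J)\le2w$. Consider a $\tau$-subgraph $O$ with $\cons(O)=J\setminus F$ and $g_O\ne0$.

Split $O$ into pieces $O_i$, connected through variables outside $X$. Each piece has its leaves in $S\cup X$, and different pieces share no variable outside $X$. Apply Lemma~\ref{lem:fold}(i) and~\eqref{eq:closed} to each piece. Since revenues are integers,
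\[
|\partial|\le|S|+\sum_i\bigl\lfloor|O_i|/h\bigr\rfloor\le|S|+\sum_{i:\,|O_i|\ge h}|O_i|/h.
\]
All variables of $\alpha$ lie in $X$. So each piece with $|O_i|\ge h$ lies in a large linked component of $J$. So does every large linked component of $J\cap F$. It follows that
\begin{equation}\label{eq:stay}
|\partial|+\varphi_\alpha(J\cap F)\le|S|+\varphi_\alpha(J)\le2w.
\end{equation}
Thus $y^{J\cap F}g_O\in V$. Let $p^*\in V$ be the sum of these functions, over all terms $y^Jg$ and all narrow $O$ that avoid $U$ and have $\cons(O)=J\setminus F$.

\emph{Step 3: $\langle p,p^*\rangle>0$.} The function $p^*$ depends only on $x_X$ and $y_F$. Expand $\langle y^Jg,p^*\rangle$ as a sum over narrow graphs $I\cup O$ that avoid $U$. Each constraint $f$ of $O$ contributes a factor $y_f/(s_0-1)$. Averaging over the $y_f$ with $f\notin F$ thus leaves exactly the factor $1[\cons(O)=J\setminus F]$. By~\eqref{eq:stay}, Lemma~\ref{lem:fold}(ii) applies to each remaining $O$ with $g_O\ne0$. Hence
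\[
\langle p,p^*\rangle=\E_y\,\pE^{s_0,U}_F[(p^*)^2].
\]
By Step 1, it remains to see that $p^*\ne0$. If $p_J\ne0$ and $J\cap F=J_0$, then $J=J_0$ by maximality. So the coefficient of $y^{J_0}$ in $p^*$ is $\E[p_{J_0}\mid x_X]$. This is nonzero because $T\subseteq X$.
\end{proof}

\subsection{From tests to the moment matrix}

Let $1\le d\le w$ and $r=\dim\calP_d$. Fix an orthonormal product basis of $\calP_d$. Let $M_{s,U}$ be the matrix of the form $\pE^{s,U}[pq]$ in this basis, and let $M_s=\E_UM_{s,U}$. By Lemma~\ref{lem:local}(ii), these matrices have operator norm at most $\Gamma:=r(\min\pi)^{-d}$. Define
\[
\nu(s)=\E\Tr(M_s)_-,
\]
where $(\cdot)_-$ is the negative part and the expectation is over $y(s)$. Put $s^*=2^{k+3}s_0+2$.

\begin{proposition}\label{prop:neg}
$\nu(s^*)\le7r\Gamma e^{-\eps hw/4}$.
\end{proposition}

\begin{proof}
For $s_0\le\sigma\le s$, direct computation gives
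\begin{gather}
\E[y_f(s)\mid y_f(\sigma)]=y_f(\sigma),\qquad \mathrm{Var}[y_f(s)\mid y_f(\sigma)]=(s-\sigma)(1+y_f(\sigma)),\label{eq:mart}\\
\E\Bigl[\frac{y_f(\sigma)}{\sigma-1}\Bigm| y_f(s)\Bigr]=\frac{y_f(s)}{s-1}.\notag
\end{gather}
The functional is affine in each density, so $\E[M_\sigma\mid y(s)]=M_s$. Hence, for any matrix function $Q$ of $y(s)$,
\begin{equation}\label{eq:move}
\E\Tr(QM_s)=\E\Tr\bigl(\E[Q\mid y(\sigma)]\,M_\sigma\bigr).
\end{equation}

Fix $s\in[s^*-1,s^*]$. Let $A=\sum_J\widehat A_J\,y^J(s)$ be the orthogonal projector onto the negative eigenspace of $M_s$. Then $-\nu(s)=\E\Tr(A^2M_s)$.

\emph{Step 1: a decomposition into squares.} For $s_0\le\sigma<s$ and $\kappa:\mathbb Z_{\ge0}\to[0,1]$, define
\[
A_{\sigma,\alpha}=\sum_{J\cap\alpha=\emptyset}\widehat A_{J\cup\alpha}\,y^J(\sigma),\qquad
\omega_{\sigma,\alpha}=\prod_{f\in\alpha}(s-\sigma)(1+y_f(\sigma)),
\]
\[
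Q_\sigma[\kappa]=\sum_\alpha\kappa(|\alpha|)\,\omega_{\sigma,\alpha}A_{\sigma,\alpha}^2\succeq0.
\]
Expand in the increments of the $y_f$, which are conditionally independent, and use~\eqref{eq:mart}. This gives $\E[A^2\mid y(\sigma)]=Q_\sigma[1]$, so $Q_\sigma[1]\preceq\mathrm{Id}$. For $\sigma'<\sigma$ and $\rho=(s-\sigma)/(s-\sigma')$, it also gives
\[
\E[\omega_{\sigma,\alpha}A_{\sigma,\alpha}^2\mid y(\sigma')]=\sum_{\alpha'\supseteq\alpha}\rho^{|\alpha|}(1-\rho)^{|\alpha'\setminus\alpha|}\,\omega_{\sigma',\alpha'}A_{\sigma',\alpha'}^2.
\]
Summing over $\alpha$,
\begin{equation}\label{eq:thin}
\E[Q_\sigma[\kappa]\mid y(\sigma')]=Q_{\sigma'}[\kappa'],\qquad\text{where }\kappa'(j)=\E\,\kappa(\Bin(j,\rho)).
\end{equation}

\emph{Step 2: splitting off remainders.} Let $\Lambda=2^\ell$ be the least power of two that is at least $hw$. For $0\le i\le\ell$, put $\sigma_i=s-2^i/\Lambda$ and $b_i=8i^22^i$. Starting from $\ol\kappa_0=1$, define
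\[
\kappa_i(j)=\ol\kappa_i(j)1[j\le b_i],\qquad\psi_i(j)=\ol\kappa_i(j)1[j>b_i],\qquad\ol\kappa_{i+1}(j)=\E\,\kappa_i(\Bin(j,\tfrac12)).
\]
With $\ol A=\E[A\mid y(\sigma_0)]$, we have $Q_{\sigma_0}[\psi_0]=\ol A-\ol A^2\preceq u_0\,\mathrm{Id}$, where $u_0=1/4$. For $i\ge1$, Hoeffding's inequality gives
\[
\psi_i\le\Pr[\Bin(b_i,\tfrac12)\le b_{i-1}]\le\exp\bigl(-2(b_i/2-b_{i-1})^2/b_i\bigr)\le u_i:=e^{-4\cdot2^i}.
\]
So $0\preceq Q_{\sigma_i}[\psi_i]\preceq u_i\,\mathrm{Id}$ for all $i$. Apply~\eqref{eq:move} and~\eqref{eq:thin} along the times $\sigma_0,\dots,\sigma_\ell,s_0$. At time $\sigma_i$, split off the term $Q_{\sigma_i}[\psi_i]$. We obtain
\begin{equation}\label{eq:rec}
-\nu(s)\ge-\sum_{i=0}^\ell u_i\,\nu(\sigma_i)+\E\Tr(Q_{s_0}[\kappa]M_{s_0}),
\end{equation}
where $0\le\kappa(j)\le\Pr[\Bin(j,1/(s-s_0))\le b_\ell]$.

\emph{Step 3: the last term is almost nonnegative.} For each $U$ and $\alpha$, write $A_{s_0,\alpha}=A'+A''$, where $A'$ consists of the terms for which $(\alpha,J)$ is $U$-good. The weight $\omega_{s_0,\alpha}$ is a constant times the indicator that all of $\alpha$ is present. Applying Proposition~\ref{prop:tests} to the columns of $A'$ gives
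\[
\E_y\bigl[\omega_{s_0,\alpha}\Tr(A'M_{s_0,U}A')\bigr]\ge0.
\]

For families of matrices $Z$ indexed by $(U,\alpha)$, use the seminorm
\[
\|Z\|^2=\E_U\sum_\alpha\kappa(|\alpha|)\,\E_y\bigl[\omega_{s_0,\alpha}\|Z\|_F^2\bigr].
\]
Terms with different $J$ are orthogonal. The term $(\alpha,J)$ has weight
\[
\kappa(|\alpha|)\,\|\widehat A_{J\cup\alpha}\|_F^2\,(s-s_0)^{|\alpha|}(s_0-1)^{|J|}.
\]
Also $\sum_{J^+}\|\widehat A_{J^+}\|_F^2(s-1)^{|J^+|}=\E\|A\|_F^2\le r$. Therefore $\|A'\|^2\le\|A'+A''\|^2\le r$, and
\[
\|A''\|^2\le r\max_{J^+}\E\bigl[\kappa(|\alpha|)\,1[(\alpha,J)\text{ is not $U$-good}]\bigr].
\]
Here $J^+$ is split as in Lemma~\ref{lem:good}, with $\theta=(s_0-1)/(s-1)\le2^{-k-3}$.

If $|J^+|\le B$, that lemma bounds the expectation by $2e^{-\eps hw/2}$. If $|J^+|>B$, the expectation is at most
\[
\Pr[\Bin(B,1/(s-1))\le b_\ell]\le e^{-b_\ell}\le e^{-hw}.
\]
This is a Chernoff bound, using $b_\ell=O(W\log^3n)$ and hence $B\ge4sb_\ell$. By Cauchy--Schwarz, the last term of~\eqref{eq:rec} is at least
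\[
-2\Gamma\sqrt r\,\|A''\|\ge-\eta,\qquad\text{where }\eta=3r\Gamma e^{-\eps hw/4}.
\]

\emph{Step 4: solving the recurrence.} We have shown that
\[
\nu(s)\le\sum_{i=0}^\ell u_i\,\nu(s-2^i/\Lambda)+\eta\qquad\text{for all }s\in[s^*-1,s^*].
\]
Here $\sum_iu_i\le1/2$ and $\sum_iu_i2^{2^i}\le1$. We claim that $\nu(s^*-1+j/\Lambda)\le2^{-j}r\Gamma+2\eta$ for all integers $-\Lambda\le j\le\Lambda$. For $j\le0$ this holds because $\nu\le r\Gamma$. For $j>0$ it follows from the recurrence by induction. Taking $j=\Lambda\ge hw$ proves the proposition.
\end{proof}

\section{Setting the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $W=40\tau d$. If $c$ is small enough, Theorem~\ref{thm:graph} applies. By its part (d), Proposition~\ref{prop:deficit} and Lemma~\ref{lem:local}(ii), $\pE$ is a degree-$2d$ pseudoexpectation. Each clean constraint contributes $1-\delta_P(t)$ to the value, and every other constraint contributes at least $0$. So the value is at least $1-\delta_P(t)-n^{-1/4}$.

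Suppose that $\delta_P(t)=0$, and let $v_f$ indicate that $f$ is violated. Then $\mu_fv_f=0$. Lemma~\ref{lem:local}(i) gives $\pE[v_fq]=0$ for all $q\in\calP_{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After rescaling $\eps$, it suffices to obtain value above $1-\delta_P(t)-2\eps$. We may assume that $c\eps D^*/\log\log n\ge k$. Let $d$ be the ceiling of this quantity.

Draw a random instance with $2s^*m$ constraints, and let $G$ be its factor graph. Take $W=\lfloor c_1D^*\rfloor$, with $c_1$ small enough for Theorem~\ref{thm:graph} to apply. Since $W\to\infty$, its failure probability is $o(1)$. We have $\log(n/W)\ge\frac{2}{t-1}\log\Delta$, so~\eqref{eq:standing} holds if $C$ is large. Also $d\le w$.

The hypothesis on $\eps$ gives $W/d=o(\log n)$. Hence $7r\Gamma\le(O(n/d))^{2d}\le(n/W)^{4d}$. On the other hand,
\[
\eps hw=\Omega\Bigl(\frac{\eps D^*\log(n/W)}{\log\log n}\Bigr).
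\]
If $c$ is small, this is at least $20d\log(n/W)$. Proposition~\ref{prop:neg} then gives $\nu(s^*)\le W/n\le L^{-2}$. By Markov's inequality, $M_{s^*}\succeq-L^{-1}\mathrm{Id}$ with high probability. In that case
\[
q\longmapsto\frac{\E_U\pE^{s^*,U}[q]+L^{-1}\E[q]}{1+L^{-1}}
\]
is a degree-$2d$ pseudoexpectation.

With high probability, at least $m$ constraints are present at time $s^*$. Presence is independent of scopes and literals. So the first $m$ present constraints form a random instance of $\mathrm{CSP}(P^\pm)$. By (b), all but an $O(n^{-1/4})$ fraction of them are clean. Under $\pE^{s^*,U}$, a clean present constraint has marginal $\mu_f$ unless it lies in $U$, which happens with probability at most $\eps$. The value on this instance is therefore at least
\[
1-\delta_P(t)-\eps-L^{-1}-O(n^{-1/4})>1-\delta_P(t)-2\eps.\qedhere
\]
\end{proof}

\begin{thebibliography}{KMOW17}
\bibitem[AOW15]{AOW15} S.~Allen, R.~O'Donnell, D.~Witmer. How to refute a random CSP. FOCS 2015.
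\bibitem[arX26]{BI26} Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence. arXiv:2612.35578, 2026.
\bibitem[BCK15]{BCK15} B.~Barak, S.~O.~Chan, P.~Kothari. Sum of squares lower bounds from pairwise independence. STOC 2015.
\bibitem[BGMT12]{BGMT12} S.~Benabbas, K.~Georgiou, A.~Magen, M.~Tulsiani. SDP gaps from pairwise independence. \emph{Theory of Computing} 8, 2012.
\bibitem[CdX26]{CdX26} S.~O.~Chan, T.~d'Orsi, J.~Xu. Strongly refuting random CSP without literals. arXiv:2604.27336, 2026.
\bibitem[Gri01]{Gri01} D.~Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \emph{Theoret.\ Comput.\ Sci.} 259, 2001.
\bibitem[Hru93]{Hru93} E.~Hrushovski. A new strongly minimal set. \emph{Ann.\ Pure Appl.\ Logic} 62, 1993.
\bibitem[KL26]{KL26} P.~Kothari, A.~Lin. Exponential lower bounds on semidefinite programming relaxations for CSPs. arXiv:2612.02300, 2026.
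\bibitem[KMOW17]{KMOW17} P.~Kothari, R.~Mori, R.~O'Donnell, D.~Witmer. Sum of squares lower bounds for refuting any CSP. STOC 2017; arXiv:1701.04521.
\bibitem[RRS17]{RRS17} P.~Raghavendra, S.~Rao, T.~Schramm. Strongly refuting random CSPs below the spectral threshold. STOC 2017.
\bibitem[RS]{RS} N.~Robertson, P.~Seymour. Graph minors II, \emph{J.~Algorithms} 7, 1986; and Graph minors XIII, \emph{J.~Combin.\ Theory Ser.~B} 63, 1995.
\bibitem[Sch08]{Sch08} G.~Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. FOCS 2008.
\bibitem[SH26]{SH26} A.~Schmidhuber, M.~Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672, 2026.
\bibitem[Zag92]{Zag92} D.~Zagier. Realizability of a model in infinite statistics. \emph{Comm.\ Math.\ Phys.} 147, 1992.
\bibitem[ZRL26]{ZRL26} Z.~Zhu, J.~Ren, Q.~Liu. The sum-of-squares degree of random $k$-XOR. arXiv:2612.32897, 2026.
\end{thebibliography}

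\appendix
\section{Random factor graphs: proof of Theorem~\ref{thm:graph}}\label{app}

Two ideas in this appendix appear for XOR in~\cite{ZRL26}: counting by recursive cuts, and finding a balanced cut by tracing a derivation backwards. Below, the letters $c$ and $w$ are local variables. We use two standard facts about treewidth~\cite{RS}.
\begin{enumerate}
\item[(T1)] Suppose $H$ has treewidth below $w$, and $Y$ is a set of vertices. Then one can delete at most $w$ vertices so that each component contains at most $|Y|/2$ members of $Y$.
\item[(T2)] Suppose that, for every $Y$, one can delete at most $w$ vertices so that each component contains at most $2|Y|/3$ members of $Y$. Then $H$ has treewidth at most $5w$.
\end{enumerate}

\subsection{Counting}

\begin{lemma}\label{lem:count}
Consider subgraphs with $c\ge1$ constraints, revenue $R$ and no isolated variables, which have treewidth below $w_0$ after deleting at most $a$ edges. Put $w=\min(c,w_0)$. The expected number of such subgraphs is at most
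\[
\beta^c\,(n/w)^{R/2}\,(kc+1)^{2a},\qquad\text{where }\beta=O(1)\cdot\frac mw\Bigl(\frac wn\Bigr)^{\tau/2}.
\]
\end{lemma}

\begin{proof}
First let $a=0$. Order the constraints of such a graph $H$. Let each edge point to the previous edge at the same variable, if there is one. The number of pointers is
\[
e^*=|\mathrm{edges}(H)|-|\vbls(H)|=(\tau c-R)/2\le kc.
\]
Give a pointer that goes back $j$ constraints the weight $\min(1,w/j)^2$. The weight of the ordering is the product of these weights.

We claim that some ordering has weight $e^{-O(c)}$. Given a set $Y$ of more than $w$ constraints, apply (T1). Group the components, treating each deleted constraint as its own component, so as to split $Y$ into two parts of size at most $2|Y|/3$. At most $kw$ variables have neighbors in both parts. List one part before the other, and recurse.

At most $kw$ pointers join the two parts of $Y$, and each has weight at least $(w/|Y|)^2$. The sets $Y$ in the recursion with $(3/2)^i<|Y|/w\le(3/2)^{i+1}$ are disjoint. So there are at most $(2/3)^ic/w$ of them. Summing over $i$ proves the claim.

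Now cut this ordering into blocks of lengths between $w/2$ and $w$. Permuting within blocks changes the weight by a factor $e^{O(c)}$ at most. So $H$ has at least $(w/2e)^c$ orderings of weight $e^{-O(c)}$.

An ordered subgraph is specified by its list of constraints, the status of each of their $kc$ slots (unused, first occurrence or pointer), and the targets of the pointers. Since $\sum_{j\ge1}\min(1,w/j)^2\le2w$, all specifications together have weight at most $m^c3^{kc}(2kw)^{e^*}$. Each is realized with probability at most $(n-k+1)^{-e^*}\le(k/n)^{e^*}$. The expected count is therefore at most $e^{O(c)}(m/w)^c(w/n)^{e^*}$, which is the stated bound.

For general $a$, specify the graph without the deleted edges first. Then list the deleted slots. For each, either declare a new variable or name an already specified slot with the same variable. This adds a factor of at most $(kc+1)^{2a}$. The total number of required equalities is still $e^*$.
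\end{proof}

Let $w_0=32(\tau+6)^2W$. If $\gamma$ is small, then $\beta\le1/2$ and $n/w\ge4$ for all $w\le w_0$. Also $\beta=O(mc^{\tau/2}/n^{\tau/2})$. Sum the lemma over $R\le0$ and $c\ge1$, using $\beta^c\le\beta\,2^{1-c}$. Except with probability $O(m/n^{\tau/2})$, we find that
\begin{equation}\label{eq:pos}
\text{every nonempty subgraph of treewidth below $w_0$ has positive revenue.}
\end{equation}
Isolated variables cause no trouble here, since they only raise the revenue. Assume~\eqref{eq:pos} from now on.

\subsection{Narrow subgraphs have small treewidth}

\begin{lemma}\label{lem:union}
Let $w\le16(\tau+6)W$. If $H$ and $H'$ have credit at most $w$ and treewidth below $w$, then $H\cup H'$ has treewidth below $(\tau+6)w$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices of $H$ that meet an edge of $H'$ not in $H$. After deleting $Y$, each component of the union lies in $H$ or in $H'$. So it suffices to show that $|Y|<(\tau+5)w$.

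Suppose not. Take a rooted binary tree decomposition of $H'$ with bags of size at most $w$. For a node $u$, let $H'_u$ be the subgraph of $H'$ induced by the bags at and below $u$. Choose a lowest $u$ for which $H'_u$ contains at least $(\tau+5)w$ members of $Y$. It contains fewer than $(2\tau+11)w$ of them. So $H\cup H'_u$ has treewidth below $2(\tau+6)w\le w_0$.

Only vertices in the bag of $u$ can have smaller degree in $H'_u$ than in $H'$. Hence $\cred(H\cup H'_u)\le(\tau+2)w$. Each member of $Y$ in $H'_u$ has a debit in this union, unless it lies in that bag or has a credit in $H$. So the debit is at least $(\tau+3)w$. This contradicts~\eqref{eq:pos}.
\end{proof}

\begin{lemma}\label{lem:tw}
Every narrow subgraph has treewidth below $16W$. If $H$ and $H'$ are narrow, there are at most $3W$ incidences between vertices of $H'$ and edges of $H$ not in $H'$.
\end{lemma}

\begin{proof}
We induct on the depth of a derivation of narrowness. Graphs with at most one constraint are forests. Now let $H\subseteq H_1\cup H_2$, where $H_1$ and $H_2$ have smaller depth.

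By Lemma~\ref{lem:union}, $H$ has treewidth below $16(\tau+6)W$. Let $H'$ be any narrow graph of treewidth below $16W$. The same lemma and~\eqref{eq:pos} give $\db(H\cup H')\le\cred(H\cup H')\le2W$. So the number of incidences in question is at most $\cred(H')+\db(H\cup H')\le3W$.

We now verify the hypothesis of (T2) with $3W$ deletions. If $|Y|\le3W$, delete $Y$. Otherwise start at $H$, and repeatedly move to the premise that contains more of $Y$. Stop at the first graph $H'$ containing at most $2|Y|/3$ members of $Y$. This must happen, because a narrow graph with at most one constraint has at most $W+1$ vertices.

The graph $H'$ has smaller depth and contains more than $|Y|/3$ members of $Y$. Delete the at most $3W$ vertices of $H'$ that meet edges of $H$ outside $H'$. Each remaining component of $H$ is contained in $H'$ or disjoint from it. So (T2) bounds the treewidth by $15W$. Both assertions follow.
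\end{proof}

\subsection{The four properties}

\emph{Property (a).} By Lemma~\ref{lem:tw} and~\eqref{eq:pos}, a nonempty narrow $\tau$-subgraph has positive revenue. So it has a leaf.

\medskip\noindent
\emph{Property (b).} Apply Lemma~\ref{lem:count} with treewidth bound $16W$, and sum over $R\le\tau-1$. The expected number of constraints that are not clean is at most
\[
\sum_{c\ge1}O(c)\,2^{-c}\beta\,(n/w)^{(\tau-1)/2}=O(m/\sqrt n).
\]
Markov's inequality gives (b).

\medskip\noindent
\emph{Property (c).} A graph with $c$ constraints has treewidth at most $c$, so Lemma~\ref{lem:count} applies with $w=c$. For $c\le LW$ we have $\beta=O(L^{\tau/2-1})$ and $n/c\ge\sqrt{n/W}$. The expected number of graphs with $R<-c/(3h)$ is therefore
\[
O\bigl(\beta^c(n/W)^{-c/(12h)}\bigr)=O\bigl((\beta L^{-\tau/2})^c\bigr)\le(O(1/L))^c.
\]
The sum over $c$ is $o(1)$.

\medskip\noindent
\emph{Property (d).} Let $a=C_0d^2$, for a large constant $C_0$. Call a subgraph \emph{thin} if it has treewidth below $16W$ after deleting at most $a$ edges. By Lemma~\ref{lem:count}, the probability that some thin subgraph has revenue below $-d$ is at most
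\[
O\bigl((16W/n)^{d/2}\bigr)\sum_{c\ge1}2^{-c}(kc+1)^{2a}\le n^{-d/3}e^{O(d^2\log d)}.
\]
This is $o(1)$ if $\gamma$ is small. Assume there is no such subgraph. Thinness passes to subgraphs, so it suffices to show that $\ol H$ is thin when $H=H_1\cup\dots\cup H_j$ is a union of $j\le6d$ narrow $\tau$-subgraphs.

We first show by induction that $\db(H)\le jW+d$. By Lemma~\ref{lem:tw}, adding $H_j$ to the previous union raises the debit by at most $3W(j-1)+\db(H_j)\le3jW$. So $\db(H)=O(d^2)$.

Call a vertex \emph{special} if it has a debit in $H$ or is a leaf of some $H_i$. Only $O(d^2)$ edges of $H$ meet special vertices. Any other vertex of $H_i$ has all its $H$-edges in $H_i$. So after deleting these edges, each component lies in a single $H_i$ and has treewidth below $16W$. Thus $H$ is thin. Hence $\db(H)\le\cred(H)+d\le jW+d$, which completes the induction.

Finally, build $\ol H$ from $H$ in two stages. First attach each new variable by one pendant edge. This preserves the revenue, and it preserves the treewidth bound after the deletions above. Then add the remaining edges one at a time. Each lowers the revenue by $2$. If there were more than $jW+d$ of them, the first $jW+d+1$ would give a thin graph of revenue below $-d$. So there are $O(d^2)$ of them, and $\ol H$ is thin once $C_0$ is large enough. \qed

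\end{document}
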